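\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\title[Vanishing on log Calabi-Yau surfaces via exact one-forms]{Kawamata-Viehweg vanishing for log Calabi-Yau surfaces via exact one-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\dv}{div}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}
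\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Kawakami's theorem that Kawamata-Viehweg vanishing is valid on log Calabi-Yau surfaces in large characteristic. The proof lifts nothing to characteristic zero, needs no hypothesis on the coefficients of the boundary, and gives an explicit bound on the characteristic.
\end{abstract}

\maketitle

\section{Introduction}

In every characteristic $p>0$, Kawamata-Viehweg vanishing fails on some smooth rational surface \cite{CT}. One may still hope to keep it, at least for large $p$, on log del Pezzo and log Calabi-Yau surfaces. These are the cases needed in the study of klt and lc threefold singularities.

The log del Pezzo case was settled by Cascini, Tanaka, and Witaszek \cite{CTW} for large $p$, and by Arvidsson, Bernasconi, and Lacini \cite{ABL} for $p>5$. Kawakami \cite[Theorem A]{Kaw2} then treated log Calabi-Yau surfaces with standard coefficients. He lifts a log resolution to the Witt vectors and applies a logarithmic vanishing theorem of Deligne-Illusie type. The lifting rests on the global ACC, on bounded families of $\varepsilon$-klt pairs over $\Z$, on deformation theory, and on lifting theorems for K3, Enriques, abelian, and hyperelliptic surfaces. It gives no explicit bound on $p$. The later versions known to us, in \cite{AB} and \cite{Jia}, rely on the same lifting results.

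In this paper we work directly with the Frobenius map and use none of these tools. The result is also stronger.

\begin{theo}\label{thm:A}
Set $p_0\coloneqq 12^{100000}$. Let $(X,B)$ be a log Calabi-Yau surface over an algebraically closed field of characteristic $p>p_0$. Suppose that $D$ is a $\Z$-divisor, that $\Delta$ is a $\Q$-divisor with $\lfloor\Delta\rfloor=0$, and that $D-(K_X+\Delta)$ is nef and big. Then
\[
H^i(X,\sO_X(D))=0\qquad\text{for every } i>0.
\]
\end{theo}

\begin{rem}
Kawakami's theorem is the case where $B$ has standard coefficients and $\Supp(\Delta)\subset\Supp(B)$, with $p_0$ unspecified. The problem of making $p_0$ explicit is raised in the remark following \cite[Theorem A]{Kaw2}. We have not tried to optimize our value. For a related question with a small explicit bound, see \cite{BWX}, where the index of a log Calabi-Yau surface with standard coefficients is shown to be prime to $p$ for $p>42$. The lifting theorem \cite[Theorem B]{Kaw2} is neither used nor reproved here.
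\end{rem}

The Zariski decomposition and Serre vanishing reduce Theorem \ref{thm:A} to the following injectivity statement.

\begin{theo}\label{thm:B}
Let $(Y,B)$ be a log Calabi-Yau surface over an algebraically closed field of characteristic $p>p_0$, with $Y$ smooth. Let $H$ be a big $\Q$-divisor such that $\Supp(\{H\})$ is negative definite. Then the Frobenius map
\[
H^1(Y,\sO_Y(-H))\to H^1(Y,\sO_Y(-pH))
\]
is injective.
\end{theo}

\begin{rem}\,
\begin{enumerate}
\item Besides textbook facts on surfaces, we quote three results: the minimal model program for surfaces (Theorem \ref{thm:mmp}), a coarse form of the Enriques classification (Theorem \ref{thm:enriques}), and the canonical bundle formula for an inseparable morphism of degree $p$ (Theorem \ref{thm:cbf}).
\item Several of our steps adapt known ideas. The passage from the kernel of Frobenius to exact forms goes back to Tango \cite{Tgo}; see \cite{Har} for $\Q$-divisors. Lemma \ref{lem:ekedahl} is Ekedahl's argument (\cite{Eke2}, \cite[Section II.6]{Kol}). The use of the Zariski decomposition in vanishing theorems is due to Miyaoka \cite{Miy}; see also \cite{Eno}. Residues along invariant curves are standard for foliations \cite{Bru}, and logarithmic forms are restricted to boundary curves or to fibers in \cite{Gra} and \cite{Kaw2}. Lemma \ref{lem:rho} is a variant of Alexeev's bound (\cite{Ale}, \cite[Theorem 1.8]{AM}), proved by his method. Keeping the curves of large coefficient while running a minimal model program is familiar from \cite{KMc} and \cite{CTW}.
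\item The case $\Delta=0$ of Theorem \ref{thm:A}, with $p_0$ unspecified, is contained in \cite[Theorem 1.4]{Kaw1}. That result is also proved by lifting, and we do not use it.
\end{enumerate}
\end{rem}

\subsection{Sketch of proof of Theorem \ref{thm:B}}
Suppose that the Frobenius map has a kernel.

\textbf{Step 1:} The kernel gives an exact rational one-form $\omega$ and a negative definite divisor $E$ consisting of $\omega$-invariant curves. The divisor $\dv(\omega)+E$ is big, and $\dv(\omega)\geq p\lceil H\rceil$ away from $E$ (Lemma \ref{lem:tango}).

\textbf{Step 2:} Contract the components of $E$ whose coefficient in $B$ is at most $\frac56$, and pass to an end product $X$ of the minimal model program. Any surviving component of $E$ has large coefficient, which forces $E$ to be nodal on the minimal resolution of $X$. Restricting $\omega$ to $E$ or to a general fiber then contradicts bigness, unless $E$ is entirely contracted and $-K_X$ is nef (Proposition \ref{prop:contract}). This step replaces both the global ACC and the distinction between klt and non-klt pairs.

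\textbf{Step 3:} A count of blow-ups bounds the denominators of intersection numbers on $X$ (Lemma \ref{lem:rho}). On the other hand, the inseparable quotient defined by $\omega$ produces a positive intersection number that is at most $3/(p-1)$ (Lemma \ref{lem:ekedahl}). Hence $p$ is bounded.

\begin{notation}
We work over an algebraically closed field $k$ of characteristic $p>0$. Surfaces are normal and projective, and curves are integral. Pullbacks and intersection numbers on singular surfaces are those of Mumford. For singularities of pairs we follow \cite{KM}. We also use the following conventions.
\begin{itemize}
\item For a $\Q$-divisor $A$, we set $\{A\}\coloneqq A-\lfloor A\rfloor$ and $\sO_X(A)\coloneqq\sO_X(\lfloor A\rfloor)$.
\item A reduced divisor is \emph{negative definite} if the intersection matrix of its components is. The zero divisor is allowed.
\item A reduced divisor on a smooth surface is \emph{nodal} if all its singular points are ordinary double points.
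\item $\Exc(f)$ is the reduced exceptional divisor of a birational morphism $f$.
\end{itemize}
We often use that a big $\Q$-divisor has positive intersection with every nonzero effective nef $\Q$-divisor.
\end{notation}

\section{Preliminaries}

\subsection{Log Calabi-Yau surfaces}
This subsection collects what we need from the birational geometry of surfaces.

\begin{defn}
A \emph{log Calabi-Yau surface} is an lc pair $(X,B)$, where $X$ is a surface and $B$ is an effective $\Q$-divisor, such that $K_X+B\equiv0$.
\end{defn}

Let $(X,B)$ be log Calabi-Yau. If $\varphi\colon X\to X'$ is a birational morphism onto a $\Q$-factorial surface, then $K_X+B=\varphi^*(K_{X'}+\varphi_*B)$ by the negativity lemma, so $(X',\varphi_*B)$ is log Calabi-Yau. If $\mu\colon Y\to X$ is the minimal resolution and $K_Y+B_Y=\mu^*(K_X+B)$, then $B_Y\geq0$, so $(Y,B_Y)$ is log Calabi-Yau.

\begin{thm}[{\cite[Theorem 1.1]{Tan}}]\label{thm:mmp}
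Let $X$ be a $\Q$-factorial surface and $\Theta$ a $\Q$-divisor with coefficients in $[0,1]$. There is a finite sequence of birational morphisms of $\Q$-factorial surfaces, each contracting one curve on which the image of $K_X+\Theta$ is negative, whose output $(X',\Theta')$ satisfies one of the following:
\begin{enumerate}
\item[\textup{(a)}] $K_{X'}+\Theta'$ is nef;
\item[\textup{(b)}] there is a morphism $g\colon X'\to Z$ onto a smooth curve such that $g_*\sO_{X'}=\sO_Z$ and $-(K_{X'}+\Theta')$ is $g$-ample;
\item[\textup{(c)}] $\rho(X')=1$ and $-(K_{X'}+\Theta')$ is ample.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{BM}, \cite{Bad}]\label{thm:enriques}
Let $Y$ be a smooth surface with $-K_Y$ pseudo-effective. If $K_Y\equiv0$, then $\rho(Y)\leq22$. Otherwise $\kappa(Y)=-\infty$, and $Y$ is either $\PP^2$ or an iterated blow-up of a $\PP^1$-bundle over a smooth curve.
\end{thm}

The next well-known fact explains the number $\frac56$.

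\begin{lem}\label{lem:nodal}
Let $E$ be a reduced divisor on a smooth surface $Y$. If $(Y,bE)$ is lc for some $b>\frac56$, then $E$ is nodal.
\end{lem}
\begin{proof}
At a singular point of $E$ that is not a node, there are local coordinates $x,y$ in which the equation of $E$ lies in $(y^2)+(x,y)^3$. The monomial valuation with weights $2$ and $3$ on $x$ and $y$ has log discrepancy $5$ over $Y$, and its value on $E$ is at least $6$. Thus $5-6b\geq0$, a contradiction.
\end{proof}

The following lemma is the reason why no hypothesis on $\Supp(\Delta)$ is needed.

\begin{lem}\label{lem:zariski}
Let $A$ be a nef and big $\Q$-divisor on a smooth surface $Y$. Then there is an ample $\Q$-divisor $H$ such that $\lceil H\rceil=\lceil A\rceil$ and $\Supp(\{H\})$ is negative definite.
\end{lem}
\begin{proof}
Let $\lceil A\rceil=P+N$ be the Zariski decomposition (\cite[Chapter 14]{Bad}). Thus $P$ is nef, $N$ is effective with negative definite support, and $P\cdot N=0$. Write $A-P=N^+-N^-$, where $N^\pm$ are effective without common components. Since $A-P\leq N$, we have $N^+\leq N$, and so
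\[
(N^+)^2\geq(A-P)\cdot N^+=A\cdot N^+\geq0.
\]
Hence $N^+=0$, that is, $A\leq P\leq\lceil A\rceil$.

Write $P=A'+Z$ with $A'$ ample and $Z$ effective. Every curve $C$ with $P\cdot C=0$ lies in $\Supp(Z)$. The sum $R$ of these curves contains $\Supp(N)$, and it is negative definite by the Hodge index theorem. Let $G$ be the $\Q$-divisor supported on $R$ with $G\cdot C=-1$ for all $C\subset R$. It is effective by negative definiteness.

Set $H\coloneqq P-\varepsilon G$ for a small rational $\varepsilon>0$. Then $H^2>0$. The divisor $H$ is positive on curves not contained in $\Supp(Z)$, because $A'-\varepsilon G$ is ample. It is positive on each component $C$ of $Z$, because $P\cdot C>0$ or $C\subset R$. So $H$ is ample. Finally, $\lceil H\rceil=\lceil P\rceil=\lceil A\rceil$, and $\lceil H\rceil-H=N+\varepsilon G$ is supported on $R$.
\end{proof}

\subsection{Exact one-forms}
This subsection relates the Frobenius map to one-forms and proves two numerical constraints on them.

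\begin{defn}\label{def:form}
Let $\omega\neq0$ be a rational one-form on a surface $X$, and let $C$ be a curve. In local coordinates $x,y$ at a general point of $C=\{x=0\}$, write
\begin{equation}\label{eq:local}
\omega=x^m(a\,dx+b\,dy),
\end{equation}
where $a,b$ are regular and not both divisible by $x$. We define $\dv(\omega)=\dv_X(\omega)$ to be the divisor whose coefficient along each $C$ is this integer $m$. We call $C$ \emph{$\omega$-invariant} if $x$ divides $b$. Equivalently, the map $\sO_X(\dv(\omega))|_C\to\Omega_C$ induced by $\omega$ is generically zero. We call $\omega$ \emph{exact} if $\omega=du$ for some $u\in k(X)$.
\end{defn}

Both $m$ and invariance depend only on the generic point of $C$. In particular, $\dv(\omega)$ is compatible with birational pushforward.

\begin{lem}\label{lem:tango}
Let $H$ be a $\Q$-divisor on a smooth surface $Y$ such that the Frobenius map $H^1(Y,\sO_Y(-H))\to H^1(Y,\sO_Y(-pH))$ is not injective. Then there are an exact form $\omega\neq0$ and a reduced divisor $E\subset\Supp(\{H\})$ with $\omega$-invariant components such that
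\begin{enumerate}
\item[\textup{(1)}] $\dv(\omega)+E\geq pH$, and
\item[\textup{(2)}] $\dv(\omega)\geq p\lceil H\rceil$ on $Y\setminus E$.
\end{enumerate}
\end{lem}
\begin{proof}
Represent a nonzero element of the kernel by a \v{C}ech cocycle $(g_{ij})$ on an affine cover $(U_i)$. Then $g_{ij}^p=u_i-u_j$ with $u_i\in H^0(U_i,\sO_Y(-pH))$, so $\omega\coloneqq du_i$ does not depend on $i$. If $\omega=0$, then $u_i=v_i^p$ with $v_i\in H^0(U_i,\sO_Y(-H))$, and $g_{ij}=v_i-v_j$ is a coboundary. Thus $\omega\neq0$.

Let $C$ be a curve with coefficient $h$ in $H$. Choose $U_i$ meeting $C$ and write $\omega$ as in \eqref{eq:local}. We have $u_i=x^nv$ with $n=\lceil ph\rceil$ and $v$ regular, so
\[
\omega=nx^{n-1}v\,dx+x^n\,dv.
\]
Therefore $m\geq ph-1$, and $m\geq ph$ if $h\in\Z$.

Suppose that $C$ is not invariant, so that $x\nmid b$. Comparing coefficients of $dy$ gives $m\geq n\geq ph$. Moreover, the equation $d\omega=0$ reads $mb=x(\partial_ya-\partial_xb)$, so $p$ divides $m$. Hence $m\geq p\lceil h\rceil$.

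We may therefore take $E$ to be the sum of the invariant components of $\{H\}$.
\end{proof}

\begin{lem}\label{lem:residue}
Let $\omega\neq0$ be a rational one-form on a smooth surface $Y$, and let $E$ be a nodal divisor with $\omega$-invariant components. Then $(\dv(\omega)+E)\cdot C\leq0$ for every component $C$ of $E$.
\end{lem}
\begin{proof}
\'Etale locally at a point of $E$, we have $E=\{x=0\}$ or $E=\{xy=0\}$. Write $\omega=g(a\,dx+b\,dy)$, where $g$ is an equation of $\dv(\omega)$ and $a,b$ are regular and coprime. Invariance gives $x\mid b$, and also $y\mid a$ in the second case. In the two cases we have, respectively,
\[
\frac{\omega}{gx}=a\,\frac{dx}{x}+\frac bx\,dy
\qquad\text{and}\qquad
\frac{\omega}{gxy}=\frac ay\,\frac{dx}{x}+\frac bx\,\frac{dy}{y}.
\]
So $\omega$ defines a map $\sO_Y(\dv(\omega)+E)\to\Omega_Y(\log E)$. Its residue along $\{x=0\}$ is nonzero, because $x\nmid a$. On the normalization $\nu\colon C^\nu\to C$, the residue is thus a nonzero map $\nu^*\sO_Y(\dv(\omega)+E)\to\sO_{C^\nu}$. Taking degrees gives the inequality.
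\end{proof}

\begin{thm}[{\cite{RS}, \cite[Corollary 3.4]{Eke1}}]\label{thm:cbf}
Let $q\colon X\to W$ be a finite purely inseparable morphism of surfaces of degree $p$. Let $\mathcal F\subset T_X$ be the rank one sheaf of vector fields that annihilate $k(W)$. Then $q^*K_W\sim K_X-(p-1)c_1(\mathcal F)$.
\end{thm}

The references treat smooth varieties. This suffices, as the formula can be checked after removing finitely many points.

\begin{lem}\label{lem:ekedahl}
Let $X$ be a $\Q$-factorial surface with $-K_X$ nef. Suppose that $\dv(\omega)\geq pL$ for an exact form $\omega\neq0$ and a big $\Z$-divisor $L$. Then there is a $\Z$-divisor $C$ on $X$ with
\[
0<L\cdot C\leq\frac{3}{p-1}.
\]
\end{lem}
\begin{proof}
Write $\omega=du$. The field $k(X)^p(u)$ has index $p$ in $k(X)$. Let $q\colon X\to W$ be the corresponding factor of the Frobenius morphism, with $W$ normal. As a finite image of $X$, the surface $W$ is $\Q$-factorial. The sheaf $\mathcal F$ of Theorem \ref{thm:cbf} is the kernel of $\omega\colon T_X\to\sO_X(-\dv(\omega))$, and this map is surjective in codimension one. Hence $c_1(\mathcal F)=\dv(\omega)-K_X$, and
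\begin{equation}\label{eq:cbf}
-q^*K_W\sim(p-1)\dv(\omega)-pK_X.
\end{equation}
In particular, $-K_W$ is big.

Let $\mu\colon W'\to W$ be the minimal resolution. Since $\mu^*K_W-K_{W'}$ is effective, $-K_{W'}$ is big. By Theorem \ref{thm:enriques}, we can take $G\subset W'$ to be a line in $\PP^2$ or a general fiber of a ruling. Then $G$ is nef and not $\mu$-exceptional, and
\[
-K_W\cdot\mu_*G\leq-K_{W'}\cdot G\leq3.
\]
The $\Z$-divisor $C\coloneqq q^*\mu_*G$ is nonzero, effective, and nef. By \eqref{eq:cbf},
\[
0<p(p-1)\,L\cdot C\leq-q^*K_W\cdot C=p\,(-K_W\cdot\mu_*G)\leq3p.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}

\subsection{A bound on the Picard rank}
The size of $p_0$ comes from the following count.

\begin{lem}\label{lem:rho}
Let $Y$ be a smooth surface and $\Gamma$ a $\Q$-divisor with coefficients in $[0,\frac56]$. Suppose that $N\coloneqq-(K_Y+\Gamma)$ is nef and that $K_Y\cdot C\leq10$ for every component $C$ of $\Gamma$. Then $\rho(Y)<10^5$.
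\end{lem}
\begin{proof}
By Theorem \ref{thm:enriques}, we may assume that there are point blow-ups
\[
Y=Y_r\to\cdots\to Y_1\to Y_0,
\]
where $Y_0$ is a $\PP^1$-bundle over a curve. Let $e_j\subset Y_j$ be the $j$-th exceptional curve. Write $\Gamma=\Gamma^h+V$ for the decomposition into horizontal and vertical parts, and set
\[
G\coloneqq-(K_Y+V)=N+\Gamma^h.
\]
Let $G_j$ and $V_j$ be the pushforwards to $Y_j$, and set $m_j\coloneqq G_j\cdot e_j$. Since $G$ is nonnegative on vertical curves, $m_j\geq0$.

We first bound $\sum m_j$. For a general fiber $F$ we have $\Gamma^h\cdot F\leq-K_Y\cdot F=2$. So the coefficients of $\Gamma^h$ add up to at most $2$, and $K_Y\cdot\Gamma^h\leq20$. We also have $K_Y\cdot N=-(N+\Gamma)\cdot N\leq0$ and $-K_{Y_0}\cdot G_0=K_{Y_0}^2+K_{Y_0}\cdot V_0\leq8$. Therefore
\[
\sum_{j=1}^rm_j=K_Y\cdot G-K_{Y_0}\cdot G_0\leq28.
\]
In particular, $m_j\geq\frac1{12}$ for at most $336$ indices $j$.

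For a vertical curve $C\subset Y_j$, let $c(C)$ be its coefficient in $V_j$, and set
\[
\alpha(C)\coloneqq\tfrac{11}{12}-c(C)\in[\tfrac1{12},\tfrac{11}{12}].
\]
The reduced fibers of $Y_j$ have exactly $j$ nodes in total. Give a node $C\cap C'$ the weight $1/(\alpha(C)\alpha(C'))\in[1,144]$, and let $w_j$ be the sum of the weights on $Y_j$. Then $w_0=0$ and $w_r\geq r$. A blow-up creates at most two nodes, so $w_j\leq w_{j-1}+288$.

We claim that $w_j\leq w_{j-1}$ if $m_j<\frac1{12}$. We have
\[
m_j=-(K_{Y_j}+V_j)\cdot e_j=1+c(e_j)-\sum_Cc(C),
\]
where $C$ runs over the one or two vertical curves through the center of the blow-up. If there is only one, then $m_j\geq\frac16$. So the center is a node $C\cap C'$, and the inequality $m_j<\frac1{12}$ becomes $\alpha(e_j)>\alpha(C)+\alpha(C')$. This gives
\[
\frac1{\alpha(C)\alpha(e_j)}+\frac1{\alpha(C')\alpha(e_j)}<\frac1{\alpha(C)\alpha(C')},
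\]
which proves the claim. Hence $\rho(Y)=r+2\leq288\cdot336+2<10^5$.
\end{proof}

\subsection{Contraction of the invariant curves}
The next proposition is the main step of the proof.

\begin{prop}\label{prop:contract}
Let $(Y,B)$ be a log Calabi-Yau surface with $Y$ smooth, and assume $p>2$. Let $\omega\neq0$ be a rational one-form, and let $E$ be a negative definite reduced divisor with $\omega$-invariant components. Suppose that $M\coloneqq\dv(\omega)+E$ is big. Then there is a birational morphism $\varphi\colon Y\to X$ onto a $\Q$-factorial surface such that
\begin{enumerate}
\item[\textup{(1)}] $\varphi_*E=0$,
\item[\textup{(2)}] $-K_X$ is nef, and
\item[\textup{(3)}] for some positive integer $d\leq p_0/12$, all intersection numbers of $\Z$-divisors on $X$ lie in $\frac1d\Z$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $E=S+T$, where $S$ is the sum of the components of $E$ whose coefficient in $B$ is greater than $\frac56$. We prove the proposition under the weaker hypothesis that $T$, rather than $E$, is negative definite.

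\medskip
\textbf{Step 1: Blowing down.}
Suppose that $C$ is a $(-1)$-curve such that $T\cup C$ is negative definite; we allow $C\subset T$. Contract $C$ and push $B$, $S$, $T$, and $M$ forward. The new $T$ is negative definite, since divisors supported on it pull back to divisors supported on $T\cup C$. The other hypotheses are also preserved, and the conclusion for the new surface implies the conclusion for $Y$. By induction on $\rho(Y)$, we may assume that
\begin{equation}\label{eq:minimal}
\text{there is no $(-1)$-curve $C$ such that $T\cup C$ is negative definite.}
\end{equation}

\medskip
\textbf{Step 2: The divisor $E$ is nodal.}
Let $C$ be a component of $T$, let $b\leq\frac56$ be its coefficient in $B$, and set $n\coloneqq-C^2>0$. Adjunction and $(K_Y+B)\cdot C=0$ give
\[
2-2p_a(C)=(1-b)n+(B-bC)\cdot C\geq\frac n6>0.
\]
Thus $C\cong\PP^1$ and $n\leq12$. By \eqref{eq:minimal}, we have $n\geq2$. It follows that
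\begin{equation}\label{eq:adj}
(B-bC)\cdot C=2-(1-b)n\leq2b,\quad\text{with equality only if }n=2.
\end{equation}

Suppose that $E$ has a singular point $P$ that is not a node. Let $E_P$ be the sum of the components of $E$ through $P$, and let $b$ be the smallest of their coefficients in $B$. Since $bE_P\leq B$, Lemma \ref{lem:nodal} gives $b\leq\frac56$. Let $C$ be any component of $E_P$ with coefficient $b$. It lies in $T$, so it is smooth. Hence $(E_P-C)\cdot C\geq2$ by the choice of $P$. The effective divisor $B-bE_P$ does not contain $C$, so
\[
(B-bC)\cdot C=b\,(E_P-C)\cdot C+(B-bE_P)\cdot C\geq2b.
\]
Comparing with \eqref{eq:adj}, we find that $C^2=-2$ and $(B-bE_P)\cdot C=0$. The second equality shows that all components of $E_P$ have coefficient $b$. The argument therefore applies to every component $C$ of $E_P$, and gives $C\subset T$ and $E_P\cdot C\geq-2+2=0$. Then $E_P^2\geq0$, contradicting the negative definiteness of $T$.

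\medskip
\textbf{Step 3: Contracting $T$.}
The coefficients of $B+\frac16T$ lie in $[0,1]$. Let $\varphi\colon Y\to X$ be the result of applying Theorem \ref{thm:mmp} to $(Y,B+\frac16T)$. Since $K_Y+B+\frac16T\equiv\frac16T$, only components of $T$ are contracted, and we end in case (a). So $\varphi^*\varphi_*T$ is nef and supported on $T$, and hence it is zero. Therefore $\Exc(\varphi)=T$.

No birational morphism from $X$ contracts a curve on which $K_X$ is negative. To see this, write $K_Y+\Gamma=\varphi^*K_X$, with $\Gamma$ supported on $T$. Every component $C$ of $T$ satisfies $0\leq K_Y\cdot C\leq10$ by Step 2, so $\Gamma\geq0$ by the negativity lemma. If $C'\subset Y$ were the strict transform of such a curve, then $T\cup C'$ would be negative definite, and $K_Y\cdot C'\leq(K_Y+\Gamma)\cdot C'<0$. So $C'$ would be a $(-1)$-curve, contrary to \eqref{eq:minimal}.

\medskip
\textbf{Step 4: Proof of (1) and (2).}
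By Step 3, the pair $(X,0)$ is itself in one of the three cases of Theorem \ref{thm:mmp}. We must show that $S=0$ and that $-K_X$ is nef.

In case (a), the divisor $K_X\equiv-\varphi_*B$ is nef, so $\varphi_*B=0$. Hence $S=0$ and $K_X\equiv0$.

In case (b), let $F$ be a general fiber of $Y\to Z$. It is integral (\cite[Corollary 7.3]{Bad}) and disjoint from $T$, with $F^2=0$ and $K_Y\cdot F<0$. Thus $F\cong\PP^1$ and $B\cdot F=2$. From $\frac56S\leq B$ we get $E\cdot F=S\cdot F\leq2$. As $p>2$, the horizontal components of $E$ are separable over $Z$, so $E+F$ is nodal. If $F$ is $\omega$-invariant, then Lemma \ref{lem:residue} applied to $E+F$ gives $M\cdot F\leq0$. If it is not, then $\sO_Y(\dv(\omega))|_F\to\Omega_F$ is nonzero, and again $M\cdot F\leq-2+E\cdot F\leq0$. Since $M$ is big, case (b) does not occur.

In case (c), the divisor $-K_X$ is ample. If $S\neq0$, then $\varphi_*S$ is ample, so $\varphi^*\varphi_*S$ is a nonzero effective nef divisor supported on $E$. By Step 2 and Lemma \ref{lem:residue}, we have $M\cdot\varphi^*\varphi_*S\leq0$. This contradicts the bigness of $M$, so $S=0$.

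\medskip
\textbf{Step 5: Proof of (3).}
We have $\Gamma=B-\varphi^*\varphi_*B\leq B$, and $\Gamma$ is supported on $T$. So its coefficients lie in $[0,\frac56]$. Since $-(K_Y+\Gamma)=-\varphi^*K_X$ is nef, Lemma \ref{lem:rho} gives $\rho(Y)<10^5$.

Let $T_i$ be the components of $T$, and set $d\coloneqq\det(-T_i\cdot T_j)$, with $d=1$ if $T=0$. This matrix is positive definite, has size at most $\rho(Y)-1$, and has diagonal entries at most $12$. Hadamard's inequality gives $d\leq12^{\rho(Y)-1}\leq p_0/12$. For $\Z$-divisors $L$ and $L'$ on $X$, the divisor $d\varphi^*L$ is integral by Cramer's rule. Hence $L\cdot L'=\varphi^*L\cdot\varphi_*^{-1}L'\in\frac1d\Z$.
\end{proof}

\subsection{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that the map is not injective, and take $\omega$ and $E$ as in Lemma \ref{lem:tango}. Then $E$ is negative definite, and $\dv(\omega)+E\geq pH$ is big. Take $\varphi\colon Y\to X$ and $d$ as in Proposition \ref{prop:contract}. The $\Z$-divisor $L\coloneqq\varphi_*\lceil H\rceil$ is big. Since $\varphi_*E=0$, Lemma \ref{lem:tango} (2) gives $\dv_X(\omega)\geq pL$. By Lemma \ref{lem:ekedahl}, there is a $\Z$-divisor $C$ with
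\[
\frac1d\leq L\cdot C\leq\frac3{p-1}.
\]
Thus $p\leq3d+1\leq p_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Set $A\coloneqq D-(K_X+\Delta)$, so that $\lfloor-A\rfloor=K_X-D$. Reflexive sheaves on a normal surface are Cohen-Macaulay, so Serre duality (\cite[Theorem 5.71]{KM}) identifies $H^i(X,\sO_X(D))$ with the dual of $H^{2-i}(X,\sO_X(-A))$. For $i=2$ this group vanishes because $A$ is big. It remains to prove that $H^1(X,\sO_X(-A))=0$.

Let $\mu\colon Y\to X$ be the minimal resolution. It carries a log Calabi-Yau pair $(Y,B_Y)$. Since pullback preserves effectivity, $\mu_*\sO_Y(-\mu^*A)=\sO_X(-A)$. Let $H$ be the ample $\Q$-divisor obtained by applying Lemma \ref{lem:zariski} to $\mu^*A$. Then $\sO_Y(-H)=\sO_Y(-\mu^*A)$. For every $e\geq0$, the divisor $\Supp(\{p^eH\})\subset\Supp(\{H\})$ is negative definite. The Leray spectral sequence and repeated use of Theorem \ref{thm:B} therefore give injections
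\[
H^1(X,\sO_X(-A))\hookrightarrow H^1(Y,\sO_Y(-H))\hookrightarrow H^1(Y,\sO_Y(-p^eH)).
\]
The last group is dual to $H^1(Y,\sO_Y(K_Y+\lceil p^eH\rceil))$. Choose an integer $l>0$ with $lH$ integral. Serre vanishing for $lH$ and the finitely many sheaves $\sO_Y(K_Y+\lceil jH\rceil)$, $0\leq j<l$, shows that this group is zero for $e\gg0$.
\end{proof}

\end{document}
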